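\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the limit theorem for the derivative of
intersection local time in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markowsky showed that the mollified derivative of the intersection local
time of planar Brownian motion, divided by $\log(1/\eps)$, converges in law
to a Brownian motion. We give a short proof of this theorem, based on two
applications of It\^o's formula. The proof also corrects the limiting
constant, which is $\sqrt3/(2\pi)$, and identifies the joint limit with the
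original path.
\end{abstract}

\section{Introduction}

Let $B_t=(B^1_t,B^2_t)$ be a standard Brownian motion in $\R^2$ started at
$0$, let $f_\eps(x)=(2\pi\eps)^{-1}e^{-|x|^2/(2\eps)}$, and put
\begin{equation}
\alpha_\eps(T)=\int_0^T\!\!\int_0^t f_\eps(B_t-B_s)\,ds\,dt .
\end{equation}
Varadhan \cite{varadhan} proved that $\alpha_\eps(T)-E[\alpha_\eps(T)]$ has
a limit as $\eps\to0$, the renormalized intersection local time. In three
dimensions centering is no longer enough. Yor \cite{yor} showed that after a
further division by $\sqrt{\log(1/\eps)}$ the process converges in law to a
Brownian motion. Calais and Yor \cite{calais} treated higher dimensions, and
Rosen \cite{rosen1} obtained results of the same kind for planar stable
processes by the method of moments.

The spatial derivative of intersection local time was constructed in one
dimension by Rosen \cite{rosen2}. Its natural approximation in the plane is
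\begin{equation}
\alpha'_\eps(T)=\int_0^T\!\!\int_0^t f'_\eps(B_t-B_s)\,ds\,dt,
\qquad f'_\eps=\frac{\partial f_\eps}{\partial x_1}.
\end{equation}
In \cite{mark}, Markowsky found that $\alpha'_\eps/\log(1/\eps)$ converges
in law to a multiple of Brownian motion. His proof computes the second
moment by means of Bessel functions, controls the higher moments through a
combinatorial study of all arrangements of $n$ overlapping intervals, and
then deduces tightness and independence of increments. Xu and Yu \cite{xuyu}
later studied the single random variable $\alpha'_\eps(1)$ through its Wiener
chaos expansion.

We will prove Markowsky's theorem in the following form. Convergence in law
of processes always refers to the topology of uniform convergence on compact
time intervals.

\begin{theorem}\label{main}
As $\eps\to0$, the process
$\{(\log(1/\eps))^{-1}\alpha'_\eps(T),\,T\ge0\}$ converges in law to
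$\{\frac{\sqrt3}{2\pi}W_T,\,T\ge0\}$, where $W$ is a standard
one-dimensional Brownian motion.
\end{theorem}

\noindent{\bf Remark:} This is Theorem 1 of \cite{mark}, except that the
constant printed there, $\sqrt5/(8\pi\sqrt[4]2)$, is incorrect. We will see
in Section 6 that the variance calculation of \cite{mark} gives our constant
once a normalization is accounted for and three slips are repaired. The value
$1/(2\pi)$ stated in \cite{xuyu} is the contribution of the first chaos
alone.

\medskip

A few more lines of argument give a sharper statement.

\begin{theorem}\label{joint}
As $\eps\to0$, the pair $(B,\,(\log(1/\eps))^{-1}\alpha'_\eps)$ converges in
law to
\begin{equation}
\Big(B,\ -\frac{1}{2\pi}B^1+\frac{1}{\sqrt2\,\pi}W\Big),
\end{equation}
where $W$ is a standard one-dimensional Brownian motion independent of $B$.
For each $T$, every moment of $(\log(1/\eps))^{-1}\alpha'_\eps(T)$ converges
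to the corresponding moment of the limit.
\end{theorem}

The general plan, which is to pass to a martingale and study its quadratic
variation, is that of Yor \cite{yor}. Hu and Nualart \cite{hunualart} used
it, together with time reversal, for the $L^2$ modulus of continuity of
Brownian local time. Our starting identity (\ref{tanaka}) is a formula of
Tanaka--Rosen type; see \cite{yor2}, and \cite{mark2} for the derivative in
one dimension. What makes the present problem easy is that the integrand of
the martingale, read backwards in time, is an additive functional whose
Poisson equation has an elementary solution. The only integrals left to
evaluate are then one-dimensional. No result of \cite{mark} is used, and the
companion theorem there on stable processes is not considered.

Section 2 splits $\alpha'_\eps$ into a boundary term and a martingale. The
boundary term is bounded in Section 3, the integrand of the martingale is
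estimated in Section 4, and Theorem \ref{main} follows in Section 5. Section
6 contains the proof of Theorem \ref{joint} and the comparison of constants.

\section{Outline of the proof}

Write $L=\log(1/\eps)$, take $\eps\le e^{-2}$, and fix an arbitrary time
horizon $\tau\ge1$. Constants, including those implied by $O(\cdot)$, may
depend on $\tau$ and on the order of a moment. All $O$ and $o$ estimates are
uniform in $x\in\R^2$ and in times belonging to $[0,\tau]$. Dependence on
$\eps$ will usually be left out of the notation. For $x\in\R^2$ put
\begin{equation}
\rho=\rho(x)=\frac{|x|^2}{2\eps},\qquad k(\rho)=\frac{1-e^{-\rho}}{\rho}.
\end{equation}
The function $k$ is smooth on $[0,\infty)$, with $k(0)=1$, and
\begin{equation}\label{kbounds}
k(\rho)=\frac1{1+\rho}+O\big((1+\rho)^{-2}\big),\qquad
k'(\rho)=O\big((1+\rho)^{-2}\big).
\end{equation}
For any smooth function $g$ of one variable, differentiation gives
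\begin{equation}\label{laplace}
\tfrac12\Delta\big(x_1g(\rho)\big)
=\frac{x_1}{\eps}\,\frac{d^2}{d\rho^2}\big(\rho g(\rho)\big).
\end{equation}
Since $f'_\eps(x)=-x_1e^{-\rho}/(2\pi\eps^2)$, it follows that
\begin{equation}\label{defu}
u(x)=\frac{x_1k(\rho)}{2\pi\eps}\qquad\text{satisfies}\qquad
\tfrac12\Delta u=f'_\eps,\quad u(0)=0,\quad |u(x)|\le\frac1{|x|}.
\end{equation}
By It\^o's formula, for $s\le T$,
\[
u(B_T-B_s)=\int_s^T\nabla u(B_t-B_s)\cdot dB_t+\int_s^Tf'_\eps(B_t-B_s)\,dt .
\]
We integrate this over $s\in[0,T]$. For fixed $\eps$ the function $\nabla u$
is bounded, so the stochastic Fubini theorem applies, and we obtain
\begin{equation}\label{tanaka}
\alpha'_\eps(T)=R_T-M_T,
\end{equation}
where
\[
R_T=\int_0^Tu(B_T-B_s)\,ds,\qquad M_T=\int_0^TH_t\cdot dB_t,\qquad
H_t=\int_0^t\nabla u(B_t-B_s)\,ds .
\]
Both sides of (\ref{tanaka}) are continuous in $T$, so almost surely it holds
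for all $T$ at once.

We will show that $R$ stays bounded as $\eps\to0$, and that for each $T>0$
\begin{equation}\label{bracket}
L^{-2}\langle M\rangle_T=L^{-2}\int_0^T|H_t|^2\,dt\longrightarrow
\frac{3}{4\pi^2}\,T\qquad\text{in probability.}
\end{equation}
Theorem \ref{main} will then follow from the martingale central limit theorem
\cite[Chapter 7, Theorem 1.4]{ek}, of which we need only this case.

\medskip\noindent
{\it Let $Z^\eps$ be continuous local martingales in $\R^d$ with
$Z^\eps_0=0$. Suppose that
$\langle Z^{\eps,i},Z^{\eps,j}\rangle_T\to c_{ij}T$ in probability for all
$i,j,T$, where the $c_{ij}$ are constants. Then $Z^\eps$ converges in law to
a Brownian motion with covariance matrix $(c_{ij})$.}

\section{The boundary term}

\begin{proposition}\label{boundary}
Almost surely, $\sup_\eps\sup_{T\le\tau}|R_T|<\infty$.
\end{proposition}

This comes from a crude bound on the time spent by $B$ in a small disc. Far
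sharper bounds are known \cite{dprz}, but we do not need them.

\medskip

\pf Let $J(r)$ be the Lebesgue measure of the set of triples
$0<s_1<s_2<s_3<\tau$ with $|B_{s_2}-B_{s_1}|\le2r$ and
$|B_{s_3}-B_{s_2}|\le2r$. Any three times at which $B$ lies in a given disc
of radius $r$ form such a triple when put in order. So the time spent in the
disc before $\tau$ is at most $(6J(r))^{1/3}$, whatever its center. Since
$|y|^{-1}\le1+\int_0^11_{\{|y|\le r\}}r^{-2}\,dr$, the bound in (\ref{defu})
gives
\begin{equation}\label{potential}
\sup_\eps\sup_{T\le\tau}|R_T|\le\sup_x\int_0^\tau\frac{ds}{|x-B_s|}
\le\tau+\int_0^1(6J(r))^{1/3}\,\frac{dr}{r^2}.
\end{equation}
Now $P(|B_s|\le2r)\le\min(1,2r^2/s)\le(2r^2/s)^{7/8}$, so by independence of
increments
\[
E[J(r)]\le\tau\Big(\int_0^\tau(2r^2/s)^{7/8}\,ds\Big)^2=Cr^{7/2}.
\]
Thus $E[J(r)^{1/3}]\le Cr^{7/6}$, and the right side of (\ref{potential}) has
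finite expectation. \qed

\section{The integrand of the martingale}

For fixed $t$, the process $\{B_t-B_{t-s},\,0\le s\le t\}$ is a Brownian
motion. Hence $H_t$ has the same law as the additive functional
\begin{equation}
A_t=\int_0^t\nabla u(B_s)\,ds .
\end{equation}
Put $\delta=1/L$, and let $\|\cdot\|_p$ denote the $L^p$ norm of a random
vector. The goal of this section is

\begin{proposition}\label{additive}
As $\eps\to0$,
\begin{enumerate}
\item[(i)] $E|A_\delta|^2=\big(\frac{3}{4\pi^2}+o(1)\big)L^2$;
\item[(ii)] $\|A_t-A_\delta\|_2=o(L)$ for $\delta\le t\le\tau$;
\item[(iii)] $\|A_t\|_{2n}=O(L)$ for $0\le t\le\tau$ and each integer
$n\ge1$.
\end{enumerate}
\end{proposition}

Theorem \ref{main} uses (iii) only for $n\le2$. We prepare for a second
application of It\^o's formula by solving one more Poisson equation. Below,
$e_1=(1,0)$, and $|Dv|^2$ is the sum of the squares of the entries of the
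Jacobian matrix $Dv$.

\begin{lemma}\label{poisson}
There is a smooth map $v:\R^2\to\R^2$ with $v(0)=0$ and
$\frac12\Delta v=\nabla u$ such that
\begin{equation}\label{vbounds}
v=\frac{\log(1+\rho)}{2\pi}\,e_1+O(1),\qquad
\pi^2\eps\,|Dv|^2=\frac1{1+\rho}+O\big((1+\rho)^{-2}\big).
\end{equation}
\end{lemma}

\pf Let $K(\rho)=\int_0^\rho k(r)\,dr$ and $q=K+k-1$. Then $(\rho q)'=K$,
and therefore $(\rho q)''=k$ and $\rho q'=K-q=1-k$. By (\ref{laplace}), the
function $w=x_1q(\rho)/(2\pi)$ satisfies $\frac12\Delta w=u$. We take
$v=\nabla w$. If $\theta$ is the polar angle of $x$, then
\[
2\pi v=q\,e_1+2\rho q'\cos\theta\,(\cos\theta,\sin\theta)
=K\,e_1+(1-k)(\cos2\theta,\sin2\theta).
\]
This vanishes at $0$, and with (\ref{kbounds}) it gives the first estimate.
In polar coordinates
$|Dv|^2=\frac{2\rho}{\eps}|\partial_\rho v|^2
+\frac1{2\eps\rho}|\partial_\theta v|^2$, so
\[
2\pi^2\eps\,|Dv|^2
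=\rho\,\big|k\,e_1-k'(\cos2\theta,\sin2\theta)\big|^2+\frac{(1-k)^2}{\rho}.
\]
Each of the two terms is bounded for $\rho\le1$, and by (\ref{kbounds}) each
equals $\rho^{-1}+O(\rho^{-2})$ for $\rho\ge1$. This gives the second
estimate. \qed

\noindent{\bf Proof of Proposition \ref{additive}:} By It\^o's formula,
\begin{equation}\label{second}
A_t=v(B_t)-N_t,\qquad N_t=\int_0^tDv(B_s)\,dB_s .
\end{equation}
Here $N$ is a square integrable martingale, since $Dv$ is bounded for fixed
$\eps$.

The variable $\rho(B_t)$ has the law of $\lambda\xi$, where $\lambda=t/\eps$
and $\xi$ is exponential with mean $1$. The ratio
$(1+\lambda\xi)/(1+\lambda)$ lies between $1$ and $\xi$, so
\begin{equation}\label{logs}
|\log(1+\lambda\xi)-\log(1+\lambda)|\le|\log\xi| .
\end{equation}
Write $\ell(t)=\log(1+t/\eps)$. As $\log\xi$ has moments of all orders,
(\ref{vbounds}) and (\ref{logs}) give
\begin{equation}\label{vpart}
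\Big\|v(B_t)-\frac{\ell(t)}{2\pi}\,e_1\Big\|_{2n}=O(1).
\end{equation}
Next, uniformly in $\lambda\ge0$,
\begin{equation}\label{expo}
E\Big[\frac1{1+\lambda\xi}\Big]=\frac{\log(1+\lambda)+O(1)}{1+\lambda},
\qquad
E\Big[\frac1{(1+\lambda\xi)^2}\Big]=\frac{O(1)}{1+\lambda}.
\end{equation}
Both claims are trivial for $\lambda\le1$. For $\lambda>1$, integration by
parts shows that the first expectation is
$\lambda^{-1}E[\log(1+\lambda\xi)]$, to which (\ref{logs}) applies. The
second is at most $\int_0^\infty(1+\lambda y)^{-2}dy=\lambda^{-1}$. Combining
(\ref{vbounds}) with (\ref{expo}), and using $\ell'(s)=1/(\eps+s)$, we get
\begin{equation}\label{npart}
E|N_t|^2=\int_0^tE|Dv(B_s)|^2\,ds
=\int_0^t\frac{\ell(s)+O(1)}{\pi^2(\eps+s)}\,ds
=\frac{\ell(t)^2}{2\pi^2}+O(L).
\end{equation}

For $\delta\le t\le\tau$ we have $\ell(t)=L+O(\log L)$, so that
\begin{equation}\label{summary}
\Big\|A_t-\Big(\frac{L}{2\pi}\,e_1-N_t\Big)\Big\|_2=O(\log L),\qquad
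E|N_t|^2=\frac{L^2}{2\pi^2}+O(L\log L).
\end{equation}
Since $E[N_\delta]=0$ and $\frac1{4\pi^2}+\frac1{2\pi^2}=\frac3{4\pi^2}$,
this proves (i). It also proves (ii), because
$E|N_t-N_\delta|^2=E|N_t|^2-E|N_\delta|^2=O(L\log L)$.

For (iii), let $h(x)=1/(\eps(1+\rho))$, so that $|Dv|^2\le Ch$. The formula
$h(x)=\int_0^\infty e^{-a\eps}e^{-a|x|^2/2}\,da$ exhibits $h$ as a mixture of
centered Gaussians. A convolution of centered Gaussians is largest at the
origin, so $E[h(x+B_s)]\le E[h(B_s)]$ for all $x$. We now order the $n$ times
and apply the Markov property, as in Kac's moment formula. With (\ref{expo})
this gives
\begin{equation}\label{kac}
E\Big[\Big(\int_0^\tau h(B_s)\,ds\Big)^n\Big]
\le n!\,\Big(\int_0^\tau E[h(B_s)]\,ds\Big)^n=O(L^{2n}).
\end{equation}
The Burkholder--Davis--Gundy inequality now gives $\|N_t\|_{2n}=O(L)$, and
(iii) follows from (\ref{second}) and (\ref{vpart}). \qed

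\section{Completing the proof}

It remains to prove (\ref{bracket}). Part (ii) of Proposition \ref{additive}
lets us discard all of the path except its most recent piece of duration
$\delta$, after which (\ref{bracket}) is a weak law of large numbers.

Fix $T\in(0,\tau]$ and take $\eps$ so small that $\delta<T$. For
$t\ge\delta$ put
\begin{equation}
G_t=\int_{t-\delta}^t\nabla u(B_t-B_s)\,ds .
\end{equation}
By time reversal, $(H_t,G_t)$ has the same law as $(A_t,A_\delta)$. Hence
parts (ii) and (iii) of Proposition \ref{additive} give
\begin{multline}\label{replace}
E\Big|\int_0^T|H_t|^2\,dt-\int_\delta^T|G_t|^2\,dt\Big|\\
\le\int_0^\delta E|A_t|^2\,dt
+\int_\delta^T\|A_t-A_\delta\|_2\,\|A_t+A_\delta\|_2\,dt=o(L^2).
\end{multline}
By part (i), the mean of $\int_\delta^T|G_t|^2dt$ is
$\big(\frac{3T}{4\pi^2}+o(1)\big)L^2$. The vector $G_t$ depends only on the
increments of $B$ in $[t-\delta,t]$, so $G_t$ and $G_{t'}$ are independent
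when $|t-t'|\ge\delta$. Therefore, by part (iii),
\begin{equation}\label{variance}
{\rm Var}\Big(\int_\delta^T|G_t|^2\,dt\Big)\le2\delta T\,E|A_\delta|^4
=O(L^3).
\end{equation}
Chebyshev's inequality and (\ref{replace}) now prove (\ref{bracket}).

As $\tau$ was arbitrary, the martingale central limit theorem shows that
$-M/L$ converges in law to $\frac{\sqrt3}{2\pi}W$. By Proposition
\ref{boundary}, $R/L$ tends to $0$ uniformly on compact intervals, almost
surely. In view of (\ref{tanaka}), Theorem \ref{main} is proved. \qed

\section{The joint limit and the constant}

\noindent{\bf Proof of Theorem \ref{joint}:} The brackets
$\langle M,B^1\rangle_T$ and $\langle M,B^2\rangle_T$ are the coordinates of
$\int_0^TH_t\,dt$. By parts (ii) and (iii) of Proposition \ref{additive},
this vector differs from $\int_\delta^TG_t\,dt$ by $o(L)$ in $L^1$. As in
(\ref{variance}), the coordinates of the latter have variance
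$O(\delta L^2)$, and by (\ref{summary}) its mean is
$\frac{TL}{2\pi}e_1+o(L)$. Thus, in probability,
\[
L^{-1}\langle M,B^1\rangle_T\longrightarrow\frac T{2\pi},\qquad
L^{-1}\langle M,B^2\rangle_T\longrightarrow0 .
\]
Together with (\ref{bracket}), this shows that the brackets of $(B,-M/L)$
converge to those of $(B,-\frac1{2\pi}B^1+\frac1{\sqrt2\pi}W)$. The first
assertion follows from the martingale central limit theorem and Proposition
\ref{boundary}.

For the second it is enough to show that
$\|\alpha'_\eps(T)\|_{2n}=O(L)$ for all $n$. The Burkholder--Davis--Gundy
inequality and part (iii) give $\|M_T\|_{2n}=O(L)$. The variable $R_T$ has
the law of $\int_0^Tu(B_s)\,ds$, and $u^2\le Ch$ by (\ref{kbounds}). So the
Cauchy--Schwarz inequality and (\ref{kac}) give $\|R_T\|_{2n}=O(L)$. \qed

We end by comparing our constant with the two earlier ones. Nothing above
depends on these comparisons.

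\medskip

\noindent{\bf Remark:} The variance calculation in Section 3 of \cite{mark}
uses the Fourier transforms $e^{-\eps|p|^2}$ and $e^{-t|p|^2}$, which belong
to $f_{2\eps}$ and $B_{2t}$. The functional treated there is thus
$\frac14\alpha'_{2\eps}(2T)$, for which our theorems give the limiting
variance $3T/(32\pi^2)$. The value found in \cite{mark} is
\begin{equation}\label{old}
\frac{2T}{(2\pi)^4}\cdot\frac{\pi^2}{\sqrt2}
\Big(\frac12-\frac18+\frac14\Big)=\frac{5T}{64\sqrt2\,\pi^2}.
\end{equation}
Three corrections are needed; we use the equation numbers of the arXiv
version.
\begin{enumerate}
\item The factor $\pi/2$ in (3.12) stands for
$\int_0^{2\pi}\cos^2\phi\,d\phi$, which is $\pi$.
\item The Bessel integral (3.15) simplifies to a fraction with denominator
$2sx$, not $\sqrt2\,sx$.
\item The term $\frac18$ comes from the double integral (3.23) over
$[0,1/\eps]^2$. Its integrand is at most $\eps/(x+1)$, so it is $O(L)$ and
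contributes nothing at order $L^2$.
\end{enumerate}
The first two multiply (\ref{old}) by $\sqrt2$ and the third deletes the
$\frac18$. The result is $3T/(32\pi^2)$, in agreement with Theorem
\ref{main}.

\medskip

\noindent{\bf Remark:} Theorems 1.1(ii) and 1.4(i) of \cite{xuyu} give
$1/(4\pi^2)$ as the limiting variance of $\alpha'_\eps(1)/L$. By Proposition
3.2 of that paper, this is the limit for the first chaos, while for $m\ge2$
the chaos of order $2m-1$ of $\alpha'_\eps(1)$ has variance asymptotic to
$c_mL$. The expression given there for $c_m$ simplifies to
$(2m-1)/(2\pi^2m(m-1))$, which is not summable. Each higher chaos is
negligible on the scale $L$, but their sum is not: it supplies the remaining
variance $1/(2\pi^2)$ seen in Theorem \ref{joint}.

\end{document}
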